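# A Hunt–Muckenhoupt–Wheeden theorem for the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $1<p<\infty$ we characterize all space-time weights for which the heat equation has maximal regularity in $L^p(w)$. They are the weights satisfying a Muckenhoupt condition with time lag in which the two boxes may be displaced in space, at a Gaussian cost with exponent strictly less than $1/4$. The weak and strong estimates are equivalent. It follows that the parabolic Muckenhoupt weights of Kinnunen and Saari are exactly the weights of maximal regularity for $\partial_t-\kappa\Delta$ for some $\kappa>0$. We also prove weighted bounds for causal singular integrals and for equations with rough coefficients, and we answer a question of Kong, Yang, Yuan and Zhu on heat potentials.

## 1. Introduction

### 1.1. Notation and previous results

Points of $\mathbb R^{n+1}$ are written $z=(x,t)$ and $\zeta=(y,s)$. Put $N=n+2$ and $\|z\|=\max(|x|,|t|^{1/2})$. A *weight* is a locally integrable function that is positive almost everywhere. We write $\langle f\rangle_E$ for the average of $f$ on $E$, and $\langle f\rangle_{q,E}=\langle|f|^q\rangle_E^{1/q}$, with the essential supremum if $q=\infty$. Let
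$$G_\kappa(x,t)=(4\pi\kappa t)^{-n/2}e^{-|x|^2/(4\kappa t)}\mathbf 1_{t>0}.$$
For $f\in C_c^\infty(\mathbb R^{n+1})$, the function $u=G_\kappa*f$ is the causal solution of $\partial_tu-\kappa\Delta u=f$. We determine the weights for which
$$\|\partial_tu\|_{L^p(w)}+\|D_x^2u\|_{L^p(w)}\le C\|f\|_{L^p(w)}\qquad\text{for all }f\in C_c^\infty. \tag{1.1}$$

For the Hilbert transform, the corresponding answer is $A_p$ [HMW]. For (1.1), the following was known.

* The two-sided $A_p$ condition on parabolic cubes is sufficient [CF, PST]. Dong and Kim [DK] extended this to coefficients that are measurable in time and have small mean oscillation in space. The condition is far from necessary, because the solution depends only on the past.
* For weights depending only on time, Sawyer's one-sided condition [S] is sufficient [AFM, CK]. The recent one-sided $A_2$ theorem [O] also concerns the real line. The causal sparse bounds of [HR] do not give estimates with one-sided weights.

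Kinnunen and Saari [KS] introduced one-sided weights in space-time. For $0\le\gamma<1$, consider all pairs of boxes
$$B^+=Q\times(t+\gamma L^2,t+L^2),\qquad B^-=Q\times(t-L^2,t-\gamma L^2),$$
where $Q\subset\mathbb R^n$ is a cube of side $2L$. For $1\le p\le q<\infty$, write $v\in A^-_{p,q}(\gamma)$ if
$$\sup\ \langle v\rangle_{q,B^+}\langle 1/v\rangle_{p',B^-}<\infty.$$
Write $w\in A_p^-(\gamma)$ if $w^{1/p}\in A^-_{p,p}(\gamma)$. We use the time orientation that matches operators looking into the past, and we quote earlier results in this orientation.

For $\gamma>0$, these classes characterize the weighted bounds for maximal operators with time lag [KS, KM], and for fractional integrals cut off to a paraboloid [KYYZ]. See [CKYYZ] for recent work on extrapolation and fractional commutators. Kong, Yang, Yuan and Zhu asked whether the full heat potential is bounded for these weights [KYYZ, Remark 6.3]. They proved that it is for product weights and for two-sided weights. To our knowledge, there has been neither a singular integral theorem for the full Kinnunen–Saari class nor a characterization of (1.1).

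### 1.2. New results

A *cube of side $r$* in $\mathbb R^{n+1}$ is a set $R=(x+[0,r)^n)\times[t,t+r^2)$. For $\xi\in\mathbb R^n$ and $\tau\in\mathbb R$, put
$$R_{\xi,\tau}=R-(r\xi,r^2\tau),\qquad R^-=R_{0,2}.$$
Thus $R_{\xi,2}$ lies in the past of $R$, with a time gap of $r^2$ and a spatial displacement of length $r|\xi|$.

**Definition.** Let $1\le p\le q<\infty$ and $b>0$. A weight $v$ belongs to the *Gaussian class* $\mathcal A_{p,q}(b)$ if there is $C$ such that
$$\langle v\rangle_{q,R}\,\langle 1/v\rangle_{p',R_{\xi,2}}\le Ce^{b|\xi|^2}\qquad\text{for all cubes }R\text{ and all }\xi\in\mathbb R^n.$$
We write $w\in\mathcal A_p(b)$ if $w^{1/p}\in\mathcal A_{p,p}(b)$.

Our main result is the following.

**Theorem A.** *Let $1<p<\infty$ and $\kappa>0$. For every weight $w$ on $\mathbb R^{n+1}$, the following are equivalent.*

*(a) The estimate (1.1) holds.*

*(b) $\|\Delta(G_\kappa*f)\|_{L^{p,\infty}(w)}\le C\|f\|_{L^p(w)}$ for all $f\in C_c^\infty$.*

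*(c) $w\in\mathcal A_p(b)$ for some $b<1/(4\kappa)$.*

**Corollary B.** *Let $0<\gamma<1$ and $1<p<\infty$. Then $w\in A_p^-(\gamma)$ if and only if (1.1) holds for some $\kappa>0$, or equivalently for all sufficiently small $\kappa>0$. For $p=1$, the same is true with (b) in place of (1.1).*

Sufficiency comes from a general theorem on singular integrals. Call a linear operator $T$ a *causal Calderón–Zygmund operator of rate $a>0$* if it is bounded on $L^2(\mathbb R^{n+1})$ and
$$Tf(z)=\int K(z,\zeta)f(\zeta)\,d\zeta\qquad\text{for }f\in L^2\text{ and a.e. }z\notin\operatorname{supp}f,$$
where the kernel satisfies
$$K(z,\zeta)=0\quad(t\le s),\qquad |K(z,\zeta)|\le C(t-s)^{-N/2}e^{-a|x-y|^2/(t-s)}\quad(t>s), \tag{1.2}$$
and, for some $\theta>0$ and whenever $2\|z-z'\|\le\|z-\zeta\|$,
$$|K(z,\zeta)-K(z',\zeta)|+|K(\zeta,z)-K(\zeta,z')|\le C\frac{\|z-z'\|^\theta}{\|z-\zeta\|^{N+\theta}}. \tag{1.3}$$

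**Theorem C.** *Let $T$ be a causal Calderón–Zygmund operator of rate $a$, and let $w\in\mathcal A_p(b)$ with $b<a$. Then $T$ is bounded on $L^p(w)$ if $1<p<\infty$, and from $L^1(w)$ to $L^{1,\infty}(w)$ if $p=1$.*

A Calderón–Zygmund kernel supported in a paraboloid $|x-y|^2\le C(t-s)$ has every rate. By Lemma 2.2 below, Theorem C therefore applies to such kernels with every Kinnunen–Saari weight.

Next, let $A(x,t)$ be a measurable real symmetric matrix with $\nu I\le A\le\kappa I$, where $\nu>0$. Let $A_Q(t)$ be the average of $A(\cdot,t)$ on $Q$. Put $[A]_*=\sup_R\langle|A-A_Q|\rangle_R$, where $Q$ is the spatial base of the cube $R$. No regularity in time is assumed.

**Theorem D.** *Let $1<p<\infty$ and $w\in\mathcal A_p(b)$ with $b<1/(4\kappa)$. There are $\delta,C>0$, depending only on $n,p,\nu,\kappa,w$, such that $[A]_*\le\delta$ implies*
$$\|\partial_tu\|_{L^p(w)}+\|D^2u\|_{L^p(w)}\le C\|\partial_tu-\operatorname{tr}(AD^2u)\|_{L^p(w)}$$
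*for all $u\in G_\kappa*C_c^\infty$, and in particular for all $u\in C_c^\infty$.*

Taking $A=\kappa I$ and using Theorem A shows that this class of weights cannot be enlarged.

Finally, consider the heat potentials $I_{\alpha,\kappa}f=(t^{\alpha/2-1}G_\kappa)*f$.

**Theorem E.** *Let $1<p<q<\infty$ and $\alpha/N=1/p-1/q$. If $v\in\mathcal A_{p,q}(b)$ for some $b<1/(4\kappa)$, then*
$$\|vI_{\alpha,\kappa}f\|_q\le C\|vf\|_p. \tag{1.4}$$
*Conversely, (1.4) implies $v\in\mathcal A_{p,q}(b)$ for every $b>1/(4\kappa)$. Hence, for $0<\gamma<1$, we have $v\in A^-_{p,q}(\gamma)$ if and only if (1.4) holds for some $\kappa>0$. For each fixed $\kappa$, there is $v\in A^-_{p,q}(\gamma)$ for which (1.4) fails.*

So the question in [KYYZ] has a negative answer as posed, and a positive answer once the diffusivity may depend on the weight. In contrast with Theorem A, we do not characterize (1.4) at the critical exponent itself.

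The proof of Theorem A has two main new ingredients. One is a Fefferman–Stein inequality whose sharp function sees only the strict past (Section 4). The other is a self-improvement argument along slanted tubes, which produces the strict inequality $b<1/(4\kappa)$ (Section 6). Section 9 shows that the maximal operator without time lag, which is the standard tool on the line, cannot be used here.

## 2. The Gaussian classes

Fix $1\le p\le q<\infty$ and a weight $v$, and write
$$[E,F]=[E,F]_v=\langle v\rangle_{q,E}\langle1/v\rangle_{p',F}.$$
When we discuss $w\in\mathcal A_p(b)$, we take $v=w^{1/p}$ and $q=p$. We use three elementary rules.

**(R1)** $[E,F]\le[E,S][S,F]$, because $[S,S]\ge1$ by Hölder's inequality.

**(R2)** If $E\subset E'$, $F\subset F'$, $|E'|\le L|E|$ and $|F'|\le L|F|$, then $[E,F]\le L[E',F']$.

**(R3)** Divide $R$ and $R_{\xi,2}$, of side $r$, into cubes $P$ and $P'$ respectively, of side $r/m$, where $m\in\mathbb N$. Then $[R,R_{\xi,2}]\le\max[P,P']$. Every such pair has the form $P'=P_{\eta,\tau}$ with
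$$|\eta-m\xi|\le m\sqrt n,\qquad m^2+1\le\tau\le3m^2.$$

**Lemma 2.1.** *If $v\in\mathcal A_{p,q}(b)$ and $\tau\ge2$, then $[R,R_{\xi,\tau}]\le C\tau^{N/2}e^{b|\xi|^2/(\tau-1)}$.*

*Proof.* Let $R$ have side $r$. Let $S$ be the cube with the same lower corner and side $r\sqrt{\tau-1}$. Then $R\subset S$. Since $2(\tau-1)\ge\tau$, we also have $R_{\xi,\tau}\subset S_{\xi/\sqrt{\tau-1},\,2}$. Apply (R2). ∎

**Lemma 2.2.** *For $0<\gamma<1$, the following are equivalent.*

*(i) $v\in A^-_{p,q}(\gamma)$.*

*(ii) There are $D\ge2$ and $C_0\ge1$ such that $[R,R_{\xi,\tau}]\le C_0$ for all $R$, all $|\xi|\le1$ and all $\tau\in[D,D+1]$.*

*(iii) $v\in\mathcal A_{p,q}(b)$ for some $b>0$.*

*Proof.* (i)⇒(ii). Given $R$ of side $r$, take $B^+$ concentric with $R$ and with $L=Mr$. If $M=M(n,\gamma)$ is large and $D=(1+\gamma)M^2$, then $R\subset B^+$ and $R_{\xi,\tau}\subset B^-$ for the stated $\xi,\tau$. Apply (R2).

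(ii)⇒(iii). Use (R3) with $m=\lceil2D(|\xi|+\sqrt n)\rceil$. For a pair $P,P_{\eta,\tau}$, put $J=\lfloor\tau/D\rfloor$. Then $J\ge m^2/(2D)\ge\max(|\eta|,D)$. Hence $|\eta/J|\le1$ and $\tau/J\in[D,D+1]$. Joining the two cubes in $J$ equal steps and using (R1), we get
$$[P,P_{\eta,\tau}]\le C_0^J\le C_0^{3m^2}\le Ce^{b|\xi|^2}$$
for suitable $b$ and $C$.

(iii)⇒(i). Cover each of $B^\pm$ by a bounded number of cubes of side $r=L\sqrt{2\gamma/3}$ that meet it. A cube $P$ of the upper cover and a cube $P'$ of the lower cover are separated in time by at least $2\gamma L^2-2r^2=r^2$. Thus $P'=P_{\xi,\tau}$ with $\tau\ge2$ and with $\xi,\tau$ bounded. Apply Lemma 2.1. ∎

**Examples 2.3.** (1) If $v\in A^-_{p,q}(0)$, then (R2) gives $[R,R_{\xi,2}]\le C(1+|\xi|)^N$. Thus $v\in\mathcal A_{p,q}(b)$ for every $b>0$. This covers the two-sided, time-dependent and product weights of Section 1.1.

(2) Let $v=e^{\ell x_1-t}$ with $\ell>0$. Then
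$$[R,R_{\xi,2}]\le e^{\ell r(|\xi|+1)-r^2}\le e^{\ell^2(|\xi|+1)^2/4},$$
so $v\in\mathcal A_{p,q}(b)$ for $b>\ell^2/4$. On the other hand, $[R,R_{\xi,\tau}]\ge e^{\ell r\xi_1-r^2\tau}$. Take $\xi=\xi_1e_1$ and $r=\ell\xi_1/(2\tau)$, fix $\tau$ large, and let $\xi_1\to\infty$. Lemma 2.1 then shows that $v\notin\mathcal A_{p,q}(b)$ for $b<\ell^2/4$. For $w=v^p$, Theorem A therefore says that (1.1) holds exactly when $\kappa\ell^2<1$.

We use two known facts about parabolic weights. Let $1\le p<\infty$, and suppose that $\sup_R[R,R^-]<\infty$ for $v=w^{1/p}$ and $q=p$.

**(K1)** There are $\varepsilon_0,C>0$ such that $\langle w\rangle_{1+\varepsilon_0,R}\le C\langle w\rangle_{R^-}$ for all cubes $R$.

**(K2)** The operator $M^-f(z)=\sup_{R\ni z}\langle|f|\rangle_{R^-}$ is bounded on $L^p(w)$ if $p>1$, and from $L^1(w)$ to $L^{1,\infty}(w)$ if $p=1$.

These are [KM, Corollary 5.3 and Theorems 6.1, 6.2] with time reversed and $\gamma=1/3$. Indeed, for this lag, a fixed dilation of the time axis turns the pairs $(B^+,B^-)$ into the pairs $(R,R^-)$.

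**Lemma 2.4.** *Let $1<p\le q<\infty$ and $b<b'$. If $v\in\mathcal A_{p,q}(b)$, then $v\in\mathcal A_{p_1,q_1}(b')$ for some $1<p_1<p$ and $q_1>q$. If $w\in\mathcal A_p(b)$, then $w\in\mathcal A_{p_0}(b')$ for some $1<p_0<p$.*

*Proof.* The weight $v^q$ satisfies the hypothesis of (K1) with exponent $1+q/p'$. The weight $v^{-p'}$ satisfies it with exponent $1+p'/q$ and with time reversed. Hence there are $1<p_1<p$ and $q_1>q$ such that, for $\tau\ge6$,
$$\langle v\rangle_{q_1,P}\langle1/v\rangle_{p_1',P_{\eta,\tau}}\le C[P_{0,2},P_{\eta,\tau-2}]\le C\tau^{N/2}e^{b|\eta|^2/(\tau-5)}.$$
The last step is Lemma 2.1. By (R3), for $m\ge3$,
$$\langle v\rangle_{q_1,R}\langle1/v\rangle_{p_1',R_{\xi,2}}\le C_m\exp\Big(\frac{bm^2}{m^2-4}(|\xi|+\sqrt n)^2\Big).$$
Choosing $m$ large proves the first assertion.

For the second, apply the first to $v=w^{1/p}$ with some $b''\in(b,b')$ in place of $b'$. The product defining $\mathcal A_{p_0}$ equals
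$$\big(\langle v\rangle_{p,R}\langle1/v\rangle_{p/(p_0-1),R_{\xi,2}}\big)^{p/p_0}.$$
Take $p_0<p$ so close to $p$ that $p/(p_0-1)\le p_1'$ and $b''p/p_0\le b'$. ∎

## 3. The Gaussian maximal function

The *dyadic cubes* are the sets $2^j(k+[0,1)^n)\times4^j(l+[0,1))$, where $j,l\in\mathbb Z$ and $k\in\mathbb Z^n$. Any two are nested or disjoint. If $\xi\in\mathbb Z^n$ and $\tau\in\mathbb Z$, then $R\mapsto R_{\xi,\tau}$ permutes them. The next lemma is an instance of the principle that Carleson families are sparse [LN].

**Lemma 3.1.** *Let $\mathcal F$ be a finite family of disjoint dyadic cubes. Let $\xi\in\mathbb Z^n$, $\tau\in\mathbb N$ and $\Lambda=(1+\tau)(1+|\xi|)^n$. There are pairwise disjoint measurable sets $F_R\subset R_{\xi,\tau}$, $R\in\mathcal F$, with $|F_R|=|R|/\Lambda$.*

*Proof.* Fix $R\in\mathcal F$, of side $r$. If $S\in\mathcal F$ and $S_{\xi,\tau}\subset R_{\xi,\tau}$, then
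$$S\subset R_{\xi,\tau}+\{(\rho\xi,\rho^2\tau):0\le\rho\le r\}.$$
This set lies in a box of measure at most $\Lambda|R|$. Hence these cubes $S$, including $R$ itself, have total measure at most $\Lambda|R|$.

Choose the sets $F_R$ in order of increasing side length. When we reach $R$, the sets already chosen occupy measure at most $(\Lambda-1)|R|/\Lambda$ in $R_{\xi,\tau}$. So there is room for $F_R$. ∎

If $R,S$ are cubes of equal size and $F\subset S$ has positive measure, then Hölder's inequality $|F|\le w(F)^{1/p}\|w^{-1/p}\|_{L^{p'}(S)}$ gives
$$w(R)\le\Big([R,S]\frac{|S|}{|F|}\Big)^pw(F). \tag{3.1}$$

Define
$$H_{a,r}f(z)=r^{-N}\int_{r^2\le t-s<4r^2}|f(\zeta)|e^{-a|x-y|^2/(t-s)}\,d\zeta,\qquad\mathcal M_af=\sup_{r>0}H_{a,r}f.$$

We discretize these averages. Given $0<b<a$, fix a power of two $m\ge4$ such that $b/(\tau-3)<a/(\tau+1)$ for all $\tau\ge m^2$. Let $\sum_{\xi,\tau}$ denote the sum over $\xi\in\mathbb Z^n$ and integers $m^2\le\tau\le16m^2$. Put
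$$c_{\xi,\tau}=\exp\Big(-\frac{a(|\xi|-\sqrt n)_+^2}{\tau+1}\Big),\qquad d_{\xi,\tau}=c_{\xi,\tau}(1+|\xi|)^ne^{b|\xi|^2/(\tau-3)}.$$
By the choice of $m$,
$$\sum_{\xi,\tau}d_{\xi,\tau}^{1/2}<\infty. \tag{3.2}$$

Suppose that $z$ lies in a dyadic cube $R$ of side $\rho$, where $m\rho\le r<2m\rho$. For $\zeta\in R_{\xi,\tau}$ we have $|t-s-\tau\rho^2|<\rho^2$ and $|x-y|\ge\rho(|\xi|-\sqrt n)_+$. Consequently,
$$H_{a,r}f(z)\le\sum_{\xi,\tau}c_{\xi,\tau}\langle|f|\rangle_{R_{\xi,\tau}}. \tag{3.3}$$

**Proposition 3.2.** *If $w\in\mathcal A_p(b)$ and $b<a$, then $\mathcal M_a$ is bounded on $L^p(w)$ for $p>1$, and from $L^1(w)$ to $L^{1,\infty}(w)$ for $p=1$.*

*Proof.* Let $M_{\xi,\tau}f=\sup_R\mathbf 1_R\langle|f|\rangle_{R_{\xi,\tau}}$, with the supremum over dyadic cubes. By (3.3),
$$\mathcal M_af\le\sum_{\xi,\tau}c_{\xi,\tau}M_{\xi,\tau}f.$$

Let $\mathcal F$ be a finite disjoint family of dyadic cubes with $\langle|f|\rangle_{R_{\xi,\tau}}>\lambda$. For $R\in\mathcal F$ we have $R_{\xi,\tau-2}\subset\{M^-f>\lambda\}$. Apply Lemma 3.1 with the shift $(\xi,\tau-2)$, and then (3.1) and Lemma 2.1. This gives
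$$\sum_{R\in\mathcal F}w(R)\le C\big((1+|\xi|)^ne^{b|\xi|^2/(\tau-3)}\big)^p\,w(\{M^-f>\lambda\}).$$
Unions of such families exhaust $\{M_{\xi,\tau}f>\lambda\}$, so the $w$-measure of this set obeys the same bound.

By (K2), the operator $c_{\xi,\tau}M_{\xi,\tau}$ has norm at most $Cd_{\xi,\tau}$ between the stated spaces. For $p>1$, sum using (3.2). For $p=1$, use (3.2) and the elementary inequality $\|\sum f_k\|_{1,\infty}\le(\sum\|f_k\|_{1,\infty}^{1/2})^2$. ∎

## 4. A Fefferman–Stein inequality with time lag

Define the past boxes
$$W(z,r)=\{\zeta:\ |y-x|_\infty<2r,\ \ r^2<t-s<12r^2\},$$
and put
$$\operatorname{osc}(g,W)=\langle|g-\langle g\rangle_W|\rangle_W,\qquad g^\#(z)=\sup_{r>0}\operatorname{osc}(g,W(z,r)).$$
A one-sided sharp function on the line was introduced in [MT]. Our proof follows the good-$\lambda$ scheme of [CF]. The difficulty is that $g^\#(z)$ does not control the oscillation of $g$ on any cube containing $z$.

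**Theorem 4.1.** *Let $w\in\mathcal A_p(b)$ for some $p\ge1$ and $b>0$, and let $0<q<\infty$. If $0\le g\in L^1_{\rm loc}$ tends to zero at infinity, then*
$$\|g\|_{L^q(w)}\le C\|g^\#\|_{L^q(w)},\qquad\|g\|_{L^{q,\infty}(w)}\le C\|g^\#\|_{L^{q,\infty}(w)}.$$

*Proof.* The functions $g_k=\min((g-1/k)_+,k)$ increase to $g$ and satisfy $g_k^\#\le2g^\#$. So we may assume that $g$ is bounded and compactly supported. The left-hand sides are then finite.

*Step 1: telescoping.* Let $R\ni z$ be dyadic of side $r$, with dyadic parent $\widehat R$. The cubes $R^-$, $R_{0,4}$ and $(\widehat R)^-$ all lie in $W(z,r)$ and have measure comparable to it. Therefore
$$|\langle g\rangle_{R^-}-\langle g\rangle_{(\widehat R)^-}|+\big\langle|g-\langle g\rangle_{R^-}|\big\rangle_{W(z,r)}\le Cg^\#(z). \tag{4.1}$$
Apply this along the dyadic subcubes of $R$ containing $z$. The average of $|g-\langle g\rangle_{R^-}|$ on $W(z,2^{-i}r)$ is then at most $C(i+1)g^\#(z)$. Summing over $i\ge0$ gives
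$$\int_{\bigcup_{i\ge0}W(z,2^{-i}r)}|g-\langle g\rangle_{R^-}|\le C|R|\,g^\#(z). \tag{4.2}$$

*Step 2: stopping cubes.* Fix $\lambda>0$ and a small $\varepsilon>0$. Put
$$E=\{g>4\lambda,\ g^\#\le\varepsilon\lambda\},\qquad\Omega=\{g>\lambda\}.$$
Since $g\in L^1$, every dyadic cube with $\langle g\rangle_{R^-}>2\lambda$ lies in a maximal one. Let $\mathcal F$ consist of the maximal cubes that meet $E$. They are disjoint, and by Lebesgue differentiation they cover $E$ up to a null set.

Let $R\in\mathcal F$. Maximality and (4.1) give $\langle g\rangle_{R^-}\le2\lambda+C\varepsilon\lambda\le3\lambda$. Thus
$$|g-\langle g\rangle_{R^-}|>\lambda\quad\text{on }E\text{ and on }\Omega^c. \tag{4.3}$$
In particular, (4.1) gives, for small $\varepsilon$,
$$|R_{0,4}\setminus\Omega|\le C\varepsilon|R|\le|R|/10. \tag{4.4}$$

*Step 3: $E$ is small in each stopping cube.* Let $R\in\mathcal F$ have side $r$. Choose $h=2^{-j}$ with $\varepsilon^{1/N}/2<h\le\varepsilon^{1/N}$. Divide $R$ into $h^{-n}$ columns $Z$, each with spatial side $hr$ and the full time interval of $R$. In each column meeting $E$, choose $z_Z=(x_Z,t_Z)\in E\cap Z$ whose time is within $h^2r^2$ of the supremum of the times in $E\cap Z$.

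The points $(y,s)\in E\cap Z$ with $s\ge t_Z-h^2r^2$ form a set of measure at most $2h^2|Z|$. Every other point of $E\cap Z$ satisfies $4^{-i}r^2<t_Z-s\le4^{1-i}r^2$ for some $1\le i\le j$. It also satisfies $|y-x_Z|_\infty<hr\le2^{-i}r$, so it lies in $W(z_Z,2^{-i}r)$. By (4.2) and (4.3), these points form a set of measure at most $C\varepsilon|R|$. Summing over the columns gives
$$|E\cap R|\le(2h^2+C\varepsilon h^{-n})|R|\le C\varepsilon^{2/N}|R|.$$
By Hölder's inequality and (K1), there is $\vartheta>0$ such that
$$w(E\cap R)\le C\varepsilon^\vartheta w(R^-). \tag{4.5}$$

*Step 4: summation.* For any finite subfamily of $\mathcal F$, Lemma 3.1 gives disjoint sets $F_R\subset R_{0,4}$ of measure $|R|/5$. By (4.4), $|F_R\cap\Omega|\ge|R|/10$. Since $R_{0,4}=(R^-)^-$, inequality (3.1) gives $w(R^-)\le Cw(F_R\cap\Omega)$. Hence $\sum_{R\in\mathcal F}w(R^-)\le Cw(\Omega)$. Together with (4.5), this proves
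$$w(\{g>4\lambda\})\le C\varepsilon^\vartheta w(\{g>\lambda\})+w(\{g^\#>\varepsilon\lambda\}).$$
Choose $\varepsilon$ with $4^qC\varepsilon^\vartheta\le1/2$. Integrate against $\lambda^{q-1}d\lambda$, or multiply by $\lambda^q$ and take the supremum. In either case the first term on the right can be absorbed. ∎

## 5. Singular integrals

**Lemma 5.1.** *Let $T$ be a causal Calderón–Zygmund operator of rate $a$, and let $0<a'<a$. There are $\theta',C>0$, depending only on $n$, $a'$ and the constants in the definition of $T$, such that for all $f\in L^2$, all $z$ and all $r>0$,*
$$\operatorname{osc}\big(|Tf|^{1/2},W(z,r)\big)^2\le C\sum_{j\ge0}2^{-j\theta'}H_{a',2^jr}f(z).$$

The use of a power below one is due to Alvarez and Pérez [AP].

*Proof.* By translation and parabolic dilation, assume $z=0$ and $r=1$. Write $W=W(0,1)$. Since $W\subset\{t<-1\}$, causality allows us to assume that $f$ vanishes for $s>-1$. Let $\rho_0=8\sup_{z'\in W}\|z'\|$. Split $f=f_1+f_2$, where $f_1=f\mathbf 1_{\|\zeta\|\le\rho_0}$.

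An $L^2$-bounded operator satisfying (1.3) is of unweighted weak type $(1,1)$ [CW]. Kolmogorov's inequality therefore gives
$$\langle|Tf_1|^{1/2}\rangle_W^2\le C\|f_1\|_1.$$

Now let $z_i=(x_i,t_i)\in W$ for $i=1,2$, and let $\|\zeta\|>\rho_0$ with $s\le-1$. Then $\|z_i-\zeta\|\ge\frac78\|\zeta\|\ge\frac78|s|^{1/2}$, and (1.3) gives
$$|K(z_1,\zeta)-K(z_2,\zeta)|\le C|s|^{-(N+\theta)/2}.$$
Choose $a'<a_2<a_1<a$. If $t_i>s$, then (1.2) gives
$$|K(z_i,\zeta)|\le C\|z_i-\zeta\|^{-N}e^{-a_1|x_i-y|^2/(t_i-s)}\le C|s|^{-N/2}e^{-a_2|y|^2/|s|}.$$
Here we used $t_i-s\le|s|$, $|s|\ge1$ and $a_1|x_i-y|^2\ge a_2|y|^2-C$. If $t_i\le s$, the kernel vanishes.

Taking a weighted geometric mean of the two bounds gives
$$|K(z_1,\zeta)-K(z_2,\zeta)|\le Ck(\zeta),\qquad k(\zeta)=|s|^{-(N+\theta')/2}e^{-a'|y|^2/|s|},$$
where $\theta'=\theta(1-a'/a_2)$. So there is a constant $c$ with $|Tf_2-c|\le C\int k|f|$ almost everywhere on $W$. Also, $k$ is bounded below on $\{\|\zeta\|\le\rho_0,\ s\le-1\}$, so $\|f_1\|_1\le C\int k|f|$. Hence
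$$\operatorname{osc}(|Tf|^{1/2},W)^2\le4\langle|Tf-c|^{1/2}\rangle_W^2\le C\int_{s\le-1}k|f|.$$
Split the last integral into the slabs $4^j\le|s|<4^{j+1}$. ∎

**Proof of Theorem C.** It suffices to consider bounded, compactly supported $f$. Choose $a'\in(b,a)$ and put $g=|Tf|^{1/2}$. Then $g$ is locally integrable, and it tends to zero at infinity by (1.2). Lemma 5.1 gives $(g^\#)^2\le C\mathcal M_{a'}f$. Apply Theorem 4.1 with $q=2p$, and then Proposition 3.2. ∎

Let $A=A(t)$ be measurable and symmetric, with $\nu I\le A\le\kappa I$. Put $\Sigma=\int_s^tA$. Using the Fourier transform in $x$, define
$$\widehat{T^A_{ij}f}(\omega,t)=-\omega_i\omega_j\int_{-\infty}^te^{-\Sigma\omega\cdot\omega}\widehat f(\omega,s)\,ds. \tag{5.1}$$

**Lemma 5.2.** *For every $a<1/(4\kappa)$, the operator $T^A_{ij}$ is a causal Calderón–Zygmund operator of rate $a$. Its constants depend only on $n,\nu,\kappa,a$.*

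*Proof.* Young's inequality in $t$ and Plancherel's theorem give $\|T^A_{ij}\|_{2\to2}\le1/\nu$. The kernel is $K=\partial_{x_i}\partial_{x_j}\Gamma$, where
$$\Gamma=(4\pi)^{-n/2}(\det\Sigma)^{-1/2}\exp\big(-\tfrac14\Sigma^{-1}(x-y)\cdot(x-y)\big)\mathbf 1_{t>s}.$$
Since $\nu(t-s)I\le\Sigma\le\kappa(t-s)I$, we have
$$|D_x^k\Gamma|\le C_k(t-s)^{-(n+k)/2}e^{-a|x-y|^2/(t-s)}.$$
This gives (1.2).

Off the diagonal, $K$ is locally Lipschitz, with $\partial_tK=\operatorname{tr}(A(t)D_x^2K)$ and $\partial_sK=-\operatorname{tr}(A(s)D_x^2K)$. Its first derivatives are therefore $O(\|z-\zeta\|^{-N-1})$ in the space variables and $O(\|z-\zeta\|^{-N-2})$ in the time variables. This gives (1.3) with $\theta=1$. ∎

For $A=\kappa I$ and $u=G_\kappa*f$, we have $T^A_{ij}f=\partial_i\partial_ju$ and $\partial_tu=f+\kappa\Delta u$. Thus Theorem C proves **(c)⇒(a)** in Theorem A. The implication **(a)⇒(b)** is immediate.

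## 6. Necessity

Assume (b). Put $a=1/(4\kappa)$, $G=G_\kappa$ and $v=w^{1/p}$. All translates and parabolic dilates of $w$ satisfy (b) with the same constant. It therefore suffices to prove our estimates for cubes of side one, with constants depending only on that constant and on $n,p,\kappa$.

For $t>0$,
$$\Delta G(x,t)=\Big(\frac{4a^2|x|^2}{t^2}-\frac{2an}{t}\Big)G(x,t). \tag{6.1}$$
We also use the following form of duality. If $U$ is bounded and open, and $\psi$ is bounded and positive on $U$, then
$$\|\psi/v\|_{L^{p'}(U)}=\sup\Big\{\int f\psi:\ 0\le f\in C_c^\infty(U),\ \|f\|_{L^p(w)}\le1\Big\}. \tag{6.2}$$
This follows from ordinary duality by truncation and mollification, since $w\in L^1(U)$. Neither side is assumed finite.

**Step 1: nearby cubes.** This step is also valid for $p=1$. Fix $D=D(n,\kappa)$ large. Let $R$ have side one, $|\xi|\le1$ and $D\le\tau\le D+1$. By (6.1), $\Delta G(z-\zeta)\le-c<0$ for $z\in R$ and $\zeta\in R_{\xi,\tau}$. For smooth $f\ge0$ supported in the interior of $R_{\xi,\tau}$, assumption (b) gives
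$$w(R)^{1/p}\int f\le C\|f\|_{L^p(w)}.$$
By (6.2), $[R,R_{\xi,\tau}]\le C$. Lemma 2.2 now gives $w\in A_p^-(\gamma)$ and $w\in\mathcal A_p(b_0)$ for some $b_0$.

**Step 2: a gain along slanted tubes.** We claim that there are $\tau_0,C>0$ and $\varepsilon\in(0,a)$ such that
$$[S,S_{\tau e,\tau}]\le Ce^{(a-\varepsilon)\tau}\qquad\text{for all cubes }S,\ \text{unit vectors }e,\ \text{and }\tau\ge\tau_0. \tag{6.3}$$

Fix the unit vector $e$ and define the linear function $\phi(x,t)=a(2e\cdot x-t)$. We have the Galilean identity
$$\frac{a|x|^2}{t}=\frac{a|x-te|^2}{t}+\phi(x,t).$$
For large $L$ and any $z_0\in\mathbb R^{n+1}$, consider the tubes
$$U=\{(x,t):0<t<L,\ |x-te|<\sqrt L\},\qquad U_k=z_0+2kL(e,1)+U.$$

Let $z\in U_{k+1}$ and $\zeta\in U_k$. Their difference $(x',t')$ satisfies $L<t'<3L$ and $|x'-t'e|<2\sqrt L$. For large $L$, the factor in parentheses in (6.1) is then at least $a^2/2$. The Galilean identity gives
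$$\Delta G(z-\zeta)\ge cL^{-n/2}e^{-\phi(z)}e^{\phi(\zeta)},$$
where $c$ is independent of $L$. Testing (b) and using (6.2), we obtain
$$\|e^{-\phi}\mathbf 1_{U_{k+1}}\|_{L^{p,\infty}(w)}\,\|e^\phi/v\|_{L^{p'}(U_k)}\le CL^{n/2}. \tag{6.4}$$

The range of $\phi$ on $U_{k+1}$ is an interval of length at most $5aL$. Cut this tube into $O(L)$ sets, on each of which $\phi$ varies by at most one. On each set, the strong $L^p(w)$ norm of $e^{-\phi}$ is at most a fixed multiple of its weak norm. Hence
$$\|e^{-\phi}\mathbf 1_{U_{k+1}}\|_{L^p(w)}\le CL^{1/p}\|e^{-\phi}\mathbf 1_{U_{k+1}}\|_{L^{p,\infty}(w)}. \tag{6.5}$$

Put $\tilde v=ve^{-\phi}$. Since $|U|=c_nL^{1+n/2}$, inequalities (6.4) and (6.5) give
$$[U_{k+1},U_k]_{\tilde v}\le CL^{1/p-1}.$$
Because $p>1$, there is $L_0$ such that the right side is at most $1/2$ for all $L\ge L_0$. By (R1),
$$[U_k,U_0]_{\tilde v}\le2^{-k}\qquad(k\ge1).$$
Enlarge $L_0$ so that $U$ contains a cube of side one whenever $L\ge L_0$, and so that $\varepsilon:=(\log2)/(4L_0)<a$.

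Let $\tau\ge\tau_0:=2L_0$. Write $\tau=2kL$ with $k\in\mathbb N$ and $L\in[L_0,2L_0]$. Given $S$ of side one, choose $z_0$ so that $S\subset U_k$. Then $S_{\tau e,\tau}\subset U_0$. Since $\phi(\tau e,\tau)=a\tau$, rule (R2) gives
$$[S,S_{\tau e,\tau}]_v\le Ce^{a\tau}[S,S_{\tau e,\tau}]_{\tilde v}\le Ce^{a\tau}|U|\,2^{-k}.$$
Here $|U|$ is bounded and $k\ge\tau/(4L_0)$. This proves (6.3).

**Step 3: distant cubes.** Let $|\xi|\ge\max(2\sqrt n,\sqrt{12\tau_0})$. Apply (R3) with $m=\lceil2|\xi|\rceil$, and consider a pair $P,P_{\eta,\tau}$. Put
$$\rho=\frac{\tau}{|\eta|},\qquad\sigma=\frac{|\eta|^2}{\tau},\qquad e=\frac{\eta}{|\eta|}.$$
The bounds in (R3) give
$$1\le\rho\le18,\qquad\tau_0\le|\xi|^2/12\le\sigma\le(|\xi|+\sqrt n)^2.$$
Let $S\supset P$ be a cube whose side is $\rho$ times that of $P$. Then $P_{\eta,\tau}\subset S_{\eta/\rho,\,\tau/\rho^2}=S_{\sigma e,\sigma}$. By (R2), (6.3) and (R3),
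$$[R,R_{\xi,2}]\le Ce^{(a-\varepsilon)(|\xi|+\sqrt n)^2}\le C'e^{(a-\varepsilon/2)|\xi|^2}.$$
Step 1 handles the remaining, bounded, values of $\xi$. Thus $w\in\mathcal A_p(a-\varepsilon/2)$. This proves **(b)⇒(c)** and completes the proof of Theorem A. ∎

**Proof of Corollary B.** If $w\in A_p^-(\gamma)$, Lemma 2.2 gives $w\in\mathcal A_p(b)$ for some $b$. Theorem C and Lemma 5.2 then give the required estimate for every $\kappa<1/(4b)$. The converse is Step 1. ∎

## 7. Rough coefficients: proof of Theorem D

We freeze the coefficients in space, as in [Kr, DK]. Choose $b<b'<a'<a<1/(4\kappa)$. By Lemma 2.4, there is $\ell\in(1,p)$ with $w\in\mathcal A_{p/\ell}(b')$.

Let $u\in G_\kappa*C_c^\infty$ and $f=\partial_tu-\operatorname{tr}(AD^2u)$. Then $\partial_tu$ and $D^2u$ belong to $L^2$. They also belong to $L^p(w)$ by Theorem A, and $D^2u$ tends to zero at infinity.

Fix $z=(x,t)$ and $r>0$. Let $Q_k$ be the spatial cube with centre $x$ and side $2^kr$. Put $R_k=Q_k\times[t-4^kr^2,t)$ and $\bar A=A_{Q_0}$. Then
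$$\partial_tu-\operatorname{tr}(\bar AD^2u)=F:=f+\operatorname{tr}\big((A-\bar A)D^2u\big)\in L^2.$$
The function $u$ is Schwartz in $x$, locally uniformly in time, and it vanishes for large negative times. Solving the ordinary differential equation for $\widehat u$ therefore gives $\partial_i\partial_ju=T^{\bar A}_{ij}F$, by (5.1).

For $1\le l\le k$, split the time interval of $R_k$ into intervals of length $4^lr^2$. The bound $[A]_*\le\delta$ shows that the time average of $|A_{Q_l}-A_{Q_{l-1}}|$ over that interval is at most $2^n\delta$. Hence $\langle|A-\bar A|\rangle_{R_k}\le C(k+1)\delta$. Splitting space into the sets $Q_k\setminus Q_{k-1}$, we obtain, for $l\ge0$,
$$H_{a',2^lr}(|A-\bar A|)(z)\le C\delta\sum_{k>l}(k+1)2^{(k-l)N}e^{-c4^{k-l}}\le C(l+1)\delta.$$
Since $A-\bar A$ is bounded, Hölder's inequality gives
$$H_{a',2^lr}F(z)\le\mathcal M_{a'}f(z)+C\big((l+1)\delta\big)^{1/\ell'}\mathcal M_{a'}(|D^2u|^\ell)(z)^{1/\ell}.$$

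The constants in Lemmas 5.1 and 5.2 are uniform in $\bar A$. Applying them and taking the supremum over $r$ gives
$$\big((|\partial_i\partial_ju|^{1/2})^\#\big)^2\le C\mathcal M_{a'}f+C\delta^{1/\ell'}\mathcal M_{a'}(|D^2u|^\ell)^{1/\ell}.$$
Now use Theorem 4.1, and then Proposition 3.2 with the exponents $p$ and $p/\ell$. We get
$$\|D^2u\|_{L^p(w)}\le C\|f\|_{L^p(w)}+C\delta^{1/\ell'}\|D^2u\|_{L^p(w)}.$$
For small $\delta$, the last term is absorbed. The equation then bounds $\partial_tu$. ∎

## 8. Heat potentials: proof of Theorem E

Put $a=1/(4\kappa)$. The kernel of $I_{\alpha,\kappa}$ is a constant multiple of $t^{(\alpha-N)/2}e^{-a|x|^2/t}\mathbf 1_{t>0}$.

**Sufficiency.** We first recall an unweighted embedding. If $1\le p_1<p<\mu<\infty$, then
$$\sum_{R\text{ dyadic}}\big(|R|^{1/p}\langle F\rangle_{p_1,R}\big)^\mu\le C\|F\|_p^\mu. \tag{8.1}$$
To prove it, let $F^*=\sup_R\mathbf 1_R\langle F\rangle_{p_1,R}$, so that $\|F^*\|_p\le C\|F\|_p$. Since $\mu>p$, we have $\sum_{R\subset\Omega}|R|^{\mu/p}\le C|\Omega|^{\mu/p}$ for every measurable set $\Omega$. The left side of (8.1) is thus at most
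$$C\int_0^\infty\lambda^{\mu-1}|\{F^*>\lambda\}|^{\mu/p}\,d\lambda\le C\|F^*\|_p^{\mu-p}\int_0^\infty\lambda^{p-1}|\{F^*>\lambda\}|\,d\lambda\le C\|F\|_p^\mu.$$

Choose $b'\in(b,a)$ and take $p_1,q_1$ from Lemma 2.4. Use the discretization of Section 3 with $b'$ in place of $b$. For $f,g\ge0$ we have $I_{\alpha,\kappa}f\le C\sum_{r\in2^{\mathbb Z}}r^\alpha H_{a,r}f$. Since $1+\alpha/N=1/p+1/q'$, inequality (3.3) gives
$$\int g\,I_{\alpha,\kappa}f\le C\sum_{\xi,\tau}c_{\xi,\tau}\sum_{R\text{ dyadic}}|R|^{1/p+1/q'}\langle f\rangle_{R_{\xi,\tau}}\langle g\rangle_R.$$
By Hölder's inequality and Lemma 2.1 for $(p_1,q_1)$,
$$\langle f\rangle_{R_{\xi,\tau}}\langle g\rangle_R\le Ce^{b'|\xi|^2/(\tau-1)}\langle fv\rangle_{p_1,R_{\xi,\tau}}\langle g/v\rangle_{q_1',R}.$$
Choose $\mu\in(p,q)$, so that $q_1'<q'<\mu'$. Apply Hölder's inequality with exponents $\mu,\mu'$ to the sum over $R$, and use (8.1) twice. By (3.2),
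$$\int g\,I_{\alpha,\kappa}f\le C\|fv\|_p\|g/v\|_{q'}.$$
Duality gives (1.4).

**Necessity.** Let $R$ have side $r$. For $z\in R$ and $\zeta\in R_{\xi,2}$, the kernel at $z-\zeta$ is at least $cr^{\alpha-N}e^{-a(|\xi|+\sqrt n)^2}$. Test (1.4) on nonnegative functions supported in $R_{\xi,2}$. Since $N/q+N/p'=N-\alpha$, duality gives
$$[R,R_{\xi,2}]\le Ce^{a(|\xi|+\sqrt n)^2}.$$
Hence $v\in\mathcal A_{p,q}(b)$ for every $b>a$.

The characterization of $A^-_{p,q}(\gamma)$ now follows from Lemma 2.2. For the last assertion, take $v=e^{\ell x_1-t}$ with $\kappa\ell^2>1$, and use Example 2.3(2). ∎

## 9. The maximal operator without time lag

On the line, one-sided singular integrals are controlled by Sawyer's maximal operator, which has no time lag. The following example shows that this route cannot prove Theorem A, even for weights in $A_p^-(0)$.

**Proposition 9.1.** *Let $1<p<\infty$, $m\ge1$ and*
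$$w(x,t)=e^{-t}(1+|x|)^{n(p-1)+mp}.$$
*Then, uniformly over $t\in\mathbb R$, $L>0$ and spatial cubes $Q$ of side $2L$,*
$$\langle w\rangle_{Q\times(t,t+L^m)}\,\langle w^{1-p'}\rangle_{Q\times(t-L^m,t)}^{p-1}\le C. \tag{9.1}$$
*However, the operator*
$$M_0f(x,t)=\sup_{L>0}\ \langle|f|\rangle_{(x-[0,L]^n)\times[t-L^m,t]}$$
*is unbounded on $L^p(w)$.*

*Proof.* The left side of (9.1) is the product of a time factor and a space factor. The time factor is at most $C(1+L)^{-mp}$. The space factor is bounded if $L\le1$ or $\operatorname{dist}(0,Q)\ge L$. Otherwise it is at most
$$CL^{n(p-1)+mp}L^{-n(p-1)}=CL^{mp},$$
because $(1+|x|)^{-n-mp'}$ is integrable. This proves (9.1).

Let $f=\mathbf 1_{[0,1]^{n+1}}$. For $x\in[1,\infty)^n$ and $1<t<2$, we have $M_0f\ge(2|x|)^{-n-m}$. On this set $(M_0f)^pw\ge c|x|^{-n}$, which is not integrable. ∎

For $m=2$, this weight satisfies (1.1) for every $\kappa$, by Example 2.3(1) and Theorem A.

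For $m=1$, the operator $M_0$ is the Euclidean one-sided maximal operator, up to reflection, and (9.1) implies the corresponding one-sided $A_p$ condition. So Sawyer's strong-type theorem fails in every dimension $d\ge2$, even for one weight. For comparison, the weak-type theorem holds for $d=2$ [FMO], and its two-weight version fails for $d\ge3$ [W].
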